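\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{Diag}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\ld}{\lambda}
\newcommand{\ve}{\varepsilon}

\title{On scalar and nonlinear forms of the reduced discrete Kadomtsev--Petviashvili-type equations}
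\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu and Nijhoff expressed the reductions of the discrete AKP, BKP and CKP equations on a curve of degree $\cN$ as coupled systems, which contain $\cN-2$ auxiliary functions and the roots of an algebraic equation. We remove both, for every $\cN$ and all three types. The reduced solitons are characterised by a single equation for the $\tau$-function, which is trilinear for AKP and is a Pfaffian or a determinant for BKP and CKP. In two lattice directions we obtain a scalar equation for every member of the lattice Gel'fand--Dikii hierarchy, a nine-point Kaup--Kupershmidt equation, and a nine-point trilinear Sawada--Kotera equation which has the discrete Tzitzeica equations of Schief and of Adler as limits. The nine-point equations are shown to be locally equivalent to the coupled systems up to gauge, and to have stencils of minimal width. Multi-dimensionally consistent nonlinear forms are given for all the BKP and CKP reductions.
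\end{abstract}

\section{Introduction}\label{S:Intro}

Many two-dimensional (2D) integrable lattice equations descend from three equations in three dimensions (3D): the discrete AKP equation of Hirota \cite{Hir81}, the discrete BKP equation of Miwa \cite{Miw82} and the discrete CKP equation of Kashaev and Schief \cite{Kas96,Sch03}. Each is a single equation for a single $\tau$-function, and treats all lattice directions alike. One would like the reduced equations to keep these features.

A soliton of a 3D equation carries two spectral parameters $k$ and $k'$, and a reduction ties them together. In the periodic reductions of \cite{DJM83,HZ13} the relation between them involves some of the lattice parameters. A relation which singles out no direction is
\begin{align}\label{Curve}
 P(-k)=P(k'), \quad \hbox{where} \quad P(t)=t^\cN+\sum_{j=1}^{\cN-1}\alpha_jt^j, \quad \cN\geq2.
\end{align}
For AKP it underlies the lattice Gel'fand--Dikii (GD) hierarchy \cite{NPCQ92}, and for $\cN=3$ it led Zhang, Zhao and Nijhoff to a trilinear Boussinesq (BSQ) equation \cite{ZZN12}. Fu and Nijhoff \cite{FN17} performed this reduction for all three types and all $\cN$. Their main result is a system of $\cN-1$ equations for $\tau$ and $\cN-2$ auxiliary functions, with coefficients depending on the roots of $P(t)=P(p)$, where $p$ is a lattice parameter. It includes discrete Sawada--Kotera (SK), Kaup--Kupershmidt (KK) and Hirota--Satsuma (HS) equations. They left open whether the SK system has a scalar multilinear form, whether it is related to the discrete Tzitzeica equation \cite{Sch99,Adl11}, and what the nonlinear forms of the BKP and CKP reductions are.

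The later progress known to us concerns AKP. Elliptic solutions of the trilinear BSQ equation were found in \cite{NSZ19}, and nonlinear forms for $\cN=4$ in \cite{TZZ22}. Closest to the present paper is the work of van der Kamp, Nijhoff, McLaren and Quispel \cite{KNMQ24}. They eliminated the auxiliary function for $\cN=3$. For $\cN=4$ they eliminated one of the two auxiliary functions, and stated a sextic equation for $\tau$ without proof. On the BKP side, the recent paper \cite{SF26} treats the SK reduction on an elliptic background, but for the continuous equation.

Here we treat all $\cN$ and all three types. The tool is the residue argument behind the bilinear identity of the Kyoto school \cite{JM83}, with $P$ inserted in the integrand. We read its outcome as saying that a matrix of shifted $\tau$-functions has finite rank. This gives the following results.
\begin{itemize}
 \item For each type and each $\cN$, one explicit equation for $\tau$ alone, in about $\cN/2$ directions, holds exactly for the reduced solitons (Propositions \ref{P:Tri} and \ref{P:BC}). For SK and KK it is a 2D nine-point equation.
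 \item For AKP there is an explicit scalar equation in two directions for every $\cN$ (Proposition \ref{P:GD}). Its first two cases are the equations of \cite{ZZN12} and \cite{KNMQ24}.
 \item For AKP, and for BKP and CKP with $\cN$ odd, the solitons exhaust the solutions of the coupled system near the vacuum on any finite rectangle, up to gauge (Proposition \ref{P:Equiv}). The elimination is therefore not confined to special solutions.
 \item Every BKP and CKP reduction has a 2D nonlinear form with the property of multi-dimensional consistency (MDC) (Proposition \ref{P:NL}).
\end{itemize}

Section \ref{S:Structure} collects the soliton formulae and recalls the coupled systems. Section \ref{S:SK} presents the SK case and its Tzitzeica limits. The general scheme, including the proofs for that example, occupies Section \ref{S:General}.

\section{General structure of the discrete KP-type equations}\label{S:Structure}

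The lattice variables are $n_1\equiv n,n_2\equiv m,n_3,\dots$, with parameters $p_1\equiv p,p_2\equiv q,p_3,\dots$. We write $\rT_x$ for the shift in the direction with parameter $x$, and for a finite set $X$ of parameters we put
\begin{align*}
 \tau_x=\rT_x\tau,\quad \tau_{xy}=\rT_x\rT_y\tau,\quad \rT_X=\prod_{x\in X}\rT_x,\quad \Pi_X(z)=\prod_{x\in X}(z-x).
\end{align*}
Two integer subscripts separated by a comma denote shifts in the $(n,m)$-plane: $f_{i,j}=\rT_p^i\rT_q^jf$. The symbol $[z^j]$ extracts the coefficient of $z^j$ in an expansion at $z=\infty$. We also set
\begin{align*}
 \ve=(-1)^\cN,\quad L(x,y)=\frac{P(x)-P(y)}{x-y},\quad L(x,x)=P'(x).
\end{align*}
For BKP and CKP we require $P(-t)=\ve P(t)$. The polynomial called $P_\cN(t)$ in \cite{FN17} is our $\ve P(-t)$. Throughout, the numbers $\pm P(p_\gamma)$ are assumed to be pairwise distinct and not to be critical values of $P$.

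\subsection{Solitons and their kernels}\label{S:Kernels}

Let $\bK=\diag(k_1,\dots,k_N)$ and $\bK'=\diag(k'_1,\dots,k'_{N'})$ each have distinct entries, with $k_i+k'_j\neq0$ and no entry equal to $\pm x$ for a shift $\rT_x$ in use. Let $\bA$ be a constant $N\times N'$ matrix. The plane wave factors form column vectors $\brho$ and $\brho'$. Their values at the origin are free constants, which we call the phases. In each case below we define a matrix $\bM$ and put
\begin{align*}
 \bW=(1+\bA\bM)^{-1}\bA=\bA(1+\bM\bA)^{-1}.
\end{align*}
Identities with denominators are identities of rational functions of the phases. We use the known fact that the following $\tau$-functions solve \eqref{dAKP}, \eqref{dBKP} and \eqref{dCKP}, respectively, for any three parameters $p,q,r$, see \cite{FN16}.

\paragraph{AKP equation.}
Take $\rT_x\rho_i=(x+k_i)\rho_i$, $\rT_x\rho'_j=\rho'_j/(x-k'_j)$ and $M_{ji}=\rho'_j\rho_i/(k_i+k'_j)$. Then $\tau=\det(1+\bA\bM)$ solves
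\begin{align}\label{dAKP}
 (p-q)\tau_r\tau_{pq}+(q-r)\tau_p\tau_{qr}+(r-p)\tau_q\tau_{pr}=0.
\end{align}
Put $\br(y)=(y+\bK)^{-1}\brho$ and $\bs(x)=(x-\bK')^{-1}\brho'$. Since $\rT_x\rT_y^{-1}\bM=\bM+(y-x)\bs(x)\br(y)^\tp$, we have
\begin{align}\label{S}
 S(x,y)\doteq\frac1{x-y}-\br(y)^\tp\bW\bs(x)=\frac{\rT_x\rT_y^{-1}\tau}{(x-y)\tau}.
\end{align}

\paragraph{BKP equation.}
Take $\bK'=\bK$, $\bA^\tp=-\bA$, $\rT_x\rho_i=\frac{x+k_i}{x-k_i}\rho_i$ and $M_{ji}=\frac{k_i-k_j}{k_i+k_j}\rho_i\rho_j$. Let $\tau=\sum_I\Pf\bA_I\Pf(\bM^\tp)_I$, summed over index sets of even size, so that $\tau^2=\det(1+\bA\bM)$. It solves
\begin{align}\label{dBKP}
 &(p-q)(q-r)(r-p)\tau\tau_{pqr}+(p+q)(p+r)(q-r)\tau_p\tau_{qr}\nonumber\\
 &\quad+(q+r)(q+p)(r-p)\tau_q\tau_{pr}+(r+p)(r+q)(p-q)\tau_r\tau_{pq}=0.
\end{align}
Here $\rT_{-x}=\rT_x^{-1}$ and $\rT_0\tau=\tau$. With $\bm(x)=\rT_x\brho$ we have
\begin{align}\label{B}
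 B(x,y)\doteq\frac{x-y}{x+y}-\bm(x)^\tp\bW\bm(y)=\frac{x-y}{x+y}\,\frac{\tau_{xy}}{\tau}.
\end{align}
To see this, enlarge $\bM^\tp$ to $\widehat\bM$ by two leading indices with spectral parameters $-x,-y$ and plane wave factors $1$. Schur's formula $\Pf\big(\frac{t_i-t_j}{t_i+t_j}\big)=\prod_{i<j}\frac{t_i-t_j}{t_i+t_j}$ gives $\frac{x-y}{x+y}\tau_{xy}=\sum_I\Pf\bA_I\Pf\widehat\bM_{\{x,y\}\cup I}$. For invertible $\bA$, this sum divided by $\tau$ equals $\Pf(\widehat\bM-0\oplus\bA^{-1})/\Pf(\bM^\tp-\bA^{-1})$, and taking the Schur complement yields \eqref{B}. The general case follows by continuity, after padding $\bA$ with zeros if $N$ is odd.

\paragraph{CKP equation.}
Take $\bK'=\bK$, $\bA^\tp=\bA$, $\brho'=\brho$ with the shifts of the BKP case, and $M_{ji}=\rho_i\rho_j/(k_i+k_j)$. Then $\tau=\det(1+\bA\bM)$ solves
\begin{align}\label{dCKP}
 &\big[(p-q)^2(q-r)^2(r-p)^2\tau\tau_{pqr}+(p+q)^2(p+r)^2(q-r)^2\tau_p\tau_{qr}\nonumber\\
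 &\quad-(q+r)^2(q+p)^2(r-p)^2\tau_q\tau_{pr}-(r+p)^2(r+q)^2(p-q)^2\tau_r\tau_{pq}\big]^2\nonumber\\
 &\quad-4(p^2-q^2)^2(p^2-r^2)^2\big[(q+r)^2\tau_{pq}\tau_{pr}-(q-r)^2\tau_p\tau_{pqr}\big]\big[(q+r)^2\tau_q\tau_r-(q-r)^2\tau\tau_{qr}\big]=0.
\end{align}
The matrix expression in \eqref{S} still makes sense, and it defines the symmetric kernel
\begin{align*}
 C(x,y)\doteq S(x,-y)=\frac1{x+y}+\bs(y)^\tp\bW\bs(x).
\end{align*}
From $\rT_q\bM=\bM+2q\,\bs(q)\bs(q)^\tp$ we get $\tau_q=2qC(q,q)\tau$ and $\rT_q\bW=\bW-\bW\bs(q)\bs(q)^\tp\bW/C(q,q)$. Partial fractions give $\frac{q-x}{q+x}\rT_q\bs(x)=\bs(x)-\frac{2q}{x+q}\bs(q)$. Substituting these into $\rT_qC$, we find
\begin{align}\label{CShift}
 \frac{(x-q)(y-q)}{(x+q)(y+q)}\,\rT_qC(x,y)=C(x,y)-\frac{C(x,q)C(q,y)}{C(q,q)}.
\end{align}
Put $\theta(x,y)=(x+y)\tau C(x,y)$. The diagonal case of \eqref{CShift} expresses it through $\tau$:
\begin{align}\label{theta}
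 4xy\,\theta(x,y)^2=(x+y)^2\tau_x\tau_y-(x-y)^2\tau\tau_{xy},\quad \theta(x,x)=\tau_x,\quad \theta(x,-x)=\tau.
\end{align}
The branch of the square root is the one with $\theta=1$ at the vacuum $\tau\equiv1$.

\subsection{Reduction and the coupled systems}\label{S:Coupled}

We call a soliton \emph{reduced} if $(k_i,k'_j)$ lies on the curve \eqref{Curve} whenever $A_{ij}\neq0$, that is, if
\begin{align*}
 \bE\doteq P(-\bK)\bA-\bA P(\bK')=0.
\end{align*}
Let $p,a_1,\dots,a_{\cN-1}$ be the roots of $P(t)=P(p)$, and let $q,b_1,\dots,b_{\cN-1}$ be those of $P(t)=P(q)$. By \cite[Proposition 4.1]{FN17}, a reduced soliton obeys $\rT_p\rT_{a_1}\cdots\rT_{a_{\cN-1}}\tau=\tau$. Write the relevant 3D equation as $\mathcal F_r[\tau,\tau_r]=0$, a relation between two functions of $(n,m)$. The functions $\sigma_i=\rT_{a_1}\cdots\rT_{a_i}\tau$ then solve
\begin{align}\label{Coupled}
 \mathcal F_{a_i}[\sigma_{i-1},\sigma_i]=0\quad(i=1,\dots,\cN-1),\qquad \sigma_0=\tau,\quad \rT_p\sigma_{\cN-1}=\sigma_0.
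\end{align}
This is the coupled system of Fu and Nijhoff. It has the gauge freedom $\sigma_i\mapsto g(m)\sigma_i$.

\section{Discrete Sawada--Kotera and Tzitzeica equations}\label{S:SK}

\subsection{Discrete Sawada--Kotera equation: coupled versus trilinear}

Let $P(t)=t^3+\alpha t$ and $L_\pm=p^2\pm pq+q^2+\alpha$. For BKP, \eqref{Coupled} is then the discrete SK system of \cite{FN17}, a pair of bilinear equations for $\tau$ and $\sigma_1$. We prove in Section \ref{S:General} that eliminating $\sigma_1$ and fixing the gauge leaves the trilinear equation
\begin{align}\label{dSK}
 &(p-q)^2L_-\big[L_-\tau\tau_{1,1}\tau_{-1,-1}-L_+(\tau_{1,1}\tau_{-1,0}\tau_{0,-1}+\tau_{-1,-1}\tau_{1,0}\tau_{0,1})\big]\nonumber\\
 &-(p+q)^2L_+\big[L_+\tau\tau_{1,-1}\tau_{-1,1}-L_-(\tau_{1,-1}\tau_{-1,0}\tau_{0,1}+\tau_{-1,1}\tau_{1,0}\tau_{0,-1})\big]\nonumber\\
 &+4\tau\big[pqP'(p)P'(q)\tau^2-pP'(p)P(q)\tau_{0,1}\tau_{0,-1}-qP'(q)P(p)\tau_{1,0}\tau_{-1,0}\big]=0.
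\end{align}
Unlike \eqref{Coupled}, it is symmetric in the two directions and has coefficients polynomial in $p$, $q$ and $\alpha$. The corresponding nonlinear form is a quad equation for $\bu\in\mathbb C^2$:
\begin{align}\label{dSK:NL}
 \bu_{1,1}-\bu=\frac{(P(p)+P(q))(\bu_{1,0}-\bu_{0,1})}{P(p)-P(q)+\det(\bu_{1,0}-\bu,\bu_{0,1}-\bu)}.
\end{align}

\subsection{Discrete Tzitzeica equations}

In \eqref{dSK} substitute $\tau=c_1^{n^2}c_2^{m^2}(L_+/L_-)^{nm}f$, where $c_1,c_2$ are nonzero constants. The three shifts $(i,j)$ in each monomial add up to zero. Apart from a common factor, the monomial is therefore multiplied by $c_1^{\sum i^2}c_2^{\sum j^2}(L_+/L_-)^{\sum ij}$. Using $(p\mp q)L_\pm=P(p)\mp P(q)$, we obtain
\begin{align}\label{dSK:Normal}
 \kappa D_+-D_-+(1-\kappa)f\big(\mu_1\mu_2f^2-\mu_1f_{0,1}f_{0,-1}-\mu_2f_{1,0}f_{-1,0}\big)=0,
\end{align}
where
\begin{gather*}
 D_\pm=ff_{1,\pm1}f_{-1,\mp1}-f_{1,\pm1}f_{-1,0}f_{0,\mp1}-f_{-1,\mp1}f_{1,0}f_{0,\pm1},\\
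 \kappa=\left(\frac{P(p)-P(q)}{P(p)+P(q)}\right)^2,\quad \mu_1=\frac{pP'(p)}{c_1^2P(p)},\quad \mu_2=\frac{qP'(q)}{c_2^2P(q)}.
\end{gather*}
The parameters $\kappa,\mu_1,\mu_2$ can be varied independently, and $D_+-D_-=\det(f_{i,j})_{i,j=-1,0,1}$.

Taking $1-\kappa=\delta^2$, $\mu_1=\mu_2=\delta^{-1}$ and $\delta\to0$ gives
\begin{align*}
 \det(f_{i,j})_{i,j=-1,0,1}+f^3=0,
\end{align*}
which is Schief's discrete Tzitzeica equation \cite{Sch99}. Taking instead $\mu_1,\mu_2\to0$ with $\kappa=c^{-2}$ fixed gives $\kappa D_+=D_-$. In terms of $H=cf_{1,0}f_{0,1}/(ff_{1,1})$ this reads
\begin{align*}
 HH_{1,1}(c^{-1}H_{1,0}H_{0,1}-H_{1,0}-H_{0,1})+H_{1,1}+H-c=0,
\end{align*}
which is Adler's discrete Tzitzeica equation \cite{Adl11}. Thus both are degenerations of the discrete SK equation. Schief's equation was obtained earlier from a different reduction of the discrete BKP equation in \cite{KS02}.

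\section{General elimination scheme}\label{S:General}

The scheme rests on the following identities, in which $\cE=(1+\bA\bM)^{-1}\bE(1+\bM\bA)^{-1}$. The terms containing $\cE$ vanish for reduced solitons.

\begin{proposition}\label{P:Res}
Every AKP, BKP and CKP soliton satisfies, respectively,
\begin{subequations}
\begin{align}
 (P(x)-P(y))S(x,y)&=-[z^{-1}]\,P(z)S(x,z)S(z,y)+\br(y)^\tp\cE\,\bs(x),\label{Res:A}\\
 (P(x)-P(-y))B(x,y)&=\tfrac12[z^0]\,P(z)B(x,-z)B(y,z)-\bm(y)^\tp\cE\,\bm(x),\label{Res:B}\\
 (P(x)-P(-y))C(x,y)&=-[z^{-1}]\,P(z)C(x,-z)C(y,z)-\bs(y)^\tp\cE\,\bs(x).\label{Res:C}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
By continuity we may take $x,y$ generic. For a rational function, $[z^{-1}]$ is the sum of the residues at the finite poles.

The residues of $P(z)S(x,z)S(z,y)$ at $z=x$ and $z=y$ add up to $(P(y)-P(x))S(x,y)$. The other poles are $z=k'_j$ and $z=-k_i$. From \eqref{S} and the definition of $\bM$,
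\begin{align*}
 \rho'_jS(x,k'_j)=\big((1+\bM\bA)^{-1}\bs(x)\big)_j,\quad \rho_iS(-k_i,y)=-\big(\br(y)^\tp(1+\bA\bM)^{-1}\big)_i.
\end{align*}
These two families of poles therefore contribute
\begin{align*}
 -\br(y)^\tp\bW P(\bK')(1+\bM\bA)^{-1}\bs(x)+\br(y)^\tp(1+\bA\bM)^{-1}P(-\bK)\bW\bs(x)=\br(y)^\tp\cE\,\bs(x).
\end{align*}
This proves \eqref{Res:A}. Only the matrix expression for $S$ was used, so replacing $y$ by $-y$ gives \eqref{Res:C}.

The function $P(z)B(x,-z)B(y,z)/(2z)$ is regular at $z=0$, because $P(0)=0$. Its residues at $z=x$ and $z=-y$ are $P(x)B(x,y)$ and $-P(-y)B(x,y)$. From \eqref{B},
\begin{align*}
 \rho_iB(x,-k_i)=\big(\bm(x)^\tp(1+\bA\bM)^{-1}\big)_i=\big((1+\bM\bA)^{-1}\bm(x)\big)_i.
\end{align*}
Since $\bW$ is skew, the poles $z=k_i$ and $z=-k_i$ contribute
\begin{align*}
 -\bm(y)^\tp\bW P(\bK)(1+\bM\bA)^{-1}\bm(x)+\bm(y)^\tp(1+\bA\bM)^{-1}P(-\bK)\bW\bm(x)=\bm(y)^\tp\cE\,\bm(x),
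\end{align*}
which proves \eqref{Res:B}.
\end{proof}

\subsection{Reductions of the discrete AKP equation}

For nonempty finite sets $X,Y$ of lattice parameters, which may overlap, define
\begin{align*}
 \Theta_{X,Y}=\sum_{x\in X}\sum_{y\in Y}\frac{L(x,y)}{\Pi_X'(x)\Pi_Y'(y)}\,(\rT_{X\setminus x}\tau)(\rT_x\rT_y^{-1}\tau)(\rT_{Y\setminus y}^{-1}\tau).
\end{align*}

\begin{proposition}\label{P:Tri}
Let $|X|+|Y|=\cN+1$. An AKP soliton satisfies the trilinear equation
\begin{align}\label{Tri}
 \Theta_{X,Y}=\tau\,(\rT_X\tau)(\rT_Y^{-1}\tau)
\end{align}
for all values of its phases if and only if it is reduced.
\end{proposition}

\begin{proof}
We need the higher Hirota--Miwa equations (cf.\ \cite{OHTI93}),
\begin{align*}
 I_Z\doteq\sum_{x\in Z}\frac{\tau_x\,\rT_{Z\setminus x}\tau}{\Pi'_Z(x)}=0,\quad |Z|\geq2.
\end{align*}
They are trivial for $|Z|=2$. They follow in general by induction, because \eqref{dAKP} gives $(a-b)\tau_{ab}I_Z=\tau_a\rT_bI_{Z\setminus b}-\tau_b\rT_aI_{Z\setminus a}$ for $a,b\in Z$. Apply them to $\rT_z^{-1}\tau$ with $Z=X\cup\{z\}$, and to $\rT_Y^{-1}\tau$ with $Z=Y\cup\{z\}$:
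\begin{align*}
 \sum_{x\in X}\frac{\rT_{X\setminus x}\tau}{\Pi_X'(x)}S(x,z)=-\frac{\rT_X\rT_z^{-1}\tau}{\Pi_X(z)},\quad
 \sum_{y\in Y}\frac{\rT_{Y\setminus y}^{-1}\tau}{\Pi_Y'(y)}S(z,y)=\frac{\rT_z\rT_Y^{-1}\tau}{\Pi_Y(z)}.
\end{align*}
Now sum \eqref{Res:A} over $x$ and $y$ with these weights. For a reduced soliton, and for $X,Y$ of any sizes, we get
\begin{align}\label{Theta}
 \Theta_{X,Y}=\tau\,[z^{-1}]\,\frac{P(z)(\rT_X\rT_z^{-1}\tau)(\rT_z\rT_Y^{-1}\tau)}{\Pi_X(z)\Pi_Y(z)}.
\end{align}
Since $\rT_z^{\pm1}\tau\to\tau$ as $z\to\infty$, this is \eqref{Tri} when $|X|+|Y|=\cN+1$.

For a general soliton, the two sides of \eqref{Tri} differ by $\tau$ times the weighted sum of $\br(y)^\tp\cE\,\bs(x)$. The part of this difference which is quadratic in the phases is $\sum_{i,j}E_{ij}\rho_i\rho'_j/(\Pi_Y(-k_i)\Pi_X(k'_j))$. It vanishes identically only if $\bE=0$.
\end{proof}

With $Y\subseteq X$ and $|X|-|Y|\leq1$, Equation \eqref{Tri} involves $\lceil(\cN+1)/2\rceil$ directions. For $\cN=2$ it is $\tau$ times the bilinear discrete Korteweg--de Vries equation. To descend to two directions for all $\cN$, we introduce
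\begin{align*}
 R&=\frac{P'(p)\tau\tau_{0,1}\tau_{0,-1}+P'(q)\tau\tau_{1,0}\tau_{-1,0}-L(p,q)(\tau_{-1,1}\tau_{1,0}\tau_{0,-1}+\tau_{1,-1}\tau_{0,1}\tau_{-1,0})}{(p-q)^2\tau\tau_{1,1}\tau_{-1,-1}},\\
 h&=(p-q)\frac{\tau\tau_{1,1}}{\tau_{1,0}\tau_{0,1}},
\end{align*}
together with $\xi_0=\eta_0=1$ and the finite sums
\begin{align*}
 \xi_i(t)=(-1)^i\sum_{t>t_1>\dots>t_i\geq0}\ \prod_{s=1}^ih_{t_s-1,-t_s-1-s},\qquad
 \eta_j(t)=\sum_{t>t_1>\dots>t_j\geq0}\ \prod_{s=1}^jh_{t_s+s,-t_s}.
\end{align*}

\begin{proposition}\label{P:GD}
Let $\cN\geq3$ and $J=(\cN-2)(\cN-3)/2$. Every reduced AKP soliton satisfies
\begin{align}\label{dGD}
 \det\Big(\,R_{t,-t}-\sum_{i+j=\cN-3}\xi_i(t)\eta_j(t)\ \Big|\ \big(\xi_i(t)\eta_j(t)\big)_{i+j\leq\cN-4}\Big)_{t=0,\dots,J}=0,
\end{align}
where $t$ labels the rows and the pairs $i,j\geq0$ label the last $J$ columns. The determinant does not vanish identically as a function of arbitrary values of $\tau$.
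\end{proposition}

\begin{proof}
Put $\psi=(z-p)^n(z-q)^m\tau_z/\tau$ and $\psi^*=(z-p)^{-n}(z-q)^{-m}(\rT_z^{-1}\tau)/\tau$. Equation \eqref{dAKP} with $r=z$, and \eqref{Theta} with $X=Y=\{p,q\}$, give
\begin{align*}
 \psi_{0,1}-\psi_{1,0}=h\psi,\quad \psi^*_{1,0}-\psi^*_{0,1}=h\psi^*_{1,1},\quad R=[z^{-1}]\,P(z)\psi_{-1,-1}\psi^*_{1,1}.
\end{align*}
For $\phi_s(t)=\psi_{t-1,-t-1-s}$ and $\phi^*_s(t)=\psi^*_{t+1+s,1-t}$ the first two relations become
\begin{align*}
 \phi_s(t+1)=\phi_s(t)-h_{t-1,-t-2-s}\phi_{s+1}(t),\quad \phi^*_s(t+1)=\phi^*_s(t)+h_{t+1+s,-t}\phi^*_{s+1}(t).
\end{align*}
Iteration yields $\phi_0(t)=\sum_i\xi_i(t)\phi_i(0)$ and $\phi_0^*(t)=\sum_j\eta_j(t)\phi^*_j(0)$. Hence
\begin{align*}
 R_{t,-t}=\sum_{i,j}c_{ij}\xi_i(t)\eta_j(t),\quad c_{ij}=[z^{-1}]\,P(z)\phi_i(0)\phi_j^*(0),
\end{align*}
and the $c_{ij}$ do not depend on $t$. Since $\phi_i(0)\phi^*_j(0)=z^{-4-i-j}(1+O(z^{-1}))$, we have $c_{ij}=1$ for $i+j=\cN-3$ and $c_{ij}=0$ for $i+j>\cN-3$. The first column in \eqref{dGD} is therefore a combination of the others.

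The last claim is clear for $\cN=3$, so let $\cN\geq4$. The values $\tau_{i,j}$ with $i+j=1-\cN$ occur only in $\xi_{\cN-3}$, which is linear and homogeneous in them. It thus suffices to show that $\det(\xi_{\cN-3}\,|\,\xi_i\eta_j)\neq0$ for some $\tau$. Every nowhere vanishing $h$ comes from some $\tau$, so we may choose $h_{t-1,-t-1-s}=\beta_s^t$ and $h_{t+s,-t}=\gamma_s^t$ for $s\geq1$, with distinct primes $\beta_s,\gamma_s$. Summing geometric series, $\xi_i(t)$ is a combination of the $(\beta_1\cdots\beta_{i'})^t$ with $0\leq i'\leq i$, and the coefficient for $i'=i$ is nonzero. The same holds for $\eta_j(t)$ with the $\gamma_s$. Column operations now reduce the determinant to a nonzero multiple of a Vandermonde determinant with distinct nodes.
\end{proof}

\paragraph{Discrete Boussinesq and fourth-order GD equations ($\cN=3,4$).}
For $\cN=3$, \eqref{dGD} reads $R=1$, which is the trilinear BSQ equation of \cite{ZZN12}. For $\cN=4$ it reads
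\begin{align}\label{dGD4}
 R_{1,-1}-R=h_{1,0}-h_{-1,-2}.
\end{align}
After shifting by $\rT_q$ and clearing denominators, this is the sixteen-point sextic equation stated in \cite{KNMQ24}. We have not found the equations with $\cN\geq5$ in the literature.

\subsection{Reductions of the discrete BKP and CKP equations}\label{S:BC}

The two cases can be handled together. Define
\begin{subequations}
\begin{align}
 \hbox{BKP:}\quad &G(x,y)=(x-y)L(x,-y)\tau\tau_{xy}-(P(x)+P(-y))\tau_x\tau_y, & \ell&=\cN-1,\label{G:B}\\
 \hbox{CKP:}\quad &G(x,y)=L(x,-y)\theta(x,y), & \ell&=\cN.\label{G:C}
\end{align}
\end{subequations}
Let $V$ be the $\ell$-dimensional space of series $\sum_{j\geq1}c_jz^{-j}$ modulo $z^{-\ell-1}$, with the bilinear form
\begin{align}\label{Form}
 \langle f,g\rangle=\tfrac12[z^0]\,P(z)f(-z)g(z)\quad\hbox{(BKP)},\qquad
 \langle f,g\rangle=-[z^{-1}]\,P(z)f(-z)g(z)\quad\hbox{(CKP)}.
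\end{align}
The number $\langle z^{-i},z^{-j}\rangle$ vanishes for $i+j>\ell+1$ and is nonzero for $i+j=\ell+1$. So the form is well defined and nondegenerate. By the parity of $P$, the form, the kernel $G$ and the matrix $\bE$ are all symmetric for odd $\ell$ and skew for even $\ell$.

\begin{proposition}\label{P:BC}
Let $d=\lfloor\ell/2\rfloor+1$ and $Z=\{\pm p_1,\dots,\pm p_d\}$. A BKP or CKP soliton satisfies
\begin{align}\label{Scalar:BC}
 \det\big(G(x,y)\big)_{x,y\in Z}=0\quad(\ell\hbox{ odd}),\qquad \Pf\big(G(x,y)\big)_{x,y\in Z}=0\quad(\ell\hbox{ even})
\end{align}
for all values of its phases if and only if it is reduced.
\end{proposition}

\begin{proof}
For CKP put $f_x=C(x,z)$, $\bc(x)=\bs(x)$ and $\nu=1$. For BKP put
\begin{align*}
 f_x=B(x,z)-\frac{\tau_x}{\tau}B(0,z),\quad \bc(x)=\bm(x)-\frac{\tau_x}{\tau}\bm(0),\quad \nu=2.
\end{align*}
Since $B(x,z)\to-\tau_x/\tau$ as $z\to\infty$, in both cases $f_x$ defines an element of $V$. We claim that
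\begin{align}\label{Gram}
 \tau^{-\nu}G(x,y)=\langle f_x,f_y\rangle-\bc(y)^\tp\cE\,\bc(x).
\end{align}
For CKP this is \eqref{Res:C}. For BKP the left-hand side of \eqref{Res:B} equals $(x-y)L(x,-y)\tau_{xy}/\tau$. At $(x,0)$, $(0,y)$ and $(0,0)$ it takes the values $P(x)\tau_x/\tau$, $P(-y)\tau_y/\tau$ and $0$, and \eqref{Gram} follows by bilinearity.

If $\bE=0$, then \eqref{Gram} shows that $G$ has rank at most $\ell<2d$, which gives \eqref{Scalar:BC}.

For the converse, multiply all phases by $\delta$. With $w_x=2x$ for BKP and $w_x=1$ for CKP,
\begin{align*}
 f_x=\frac{w_x}{z+x}+O(\delta^2),\quad \bc(x)=\delta w_x(x-\bK)^{-1}\brho+O(\delta^3),\quad \cE=\bE+O(\delta^2).
\end{align*}
The Gram matrix $(\langle f_x,f_y\rangle)_{x,y\in Z}$ is singular for every $\delta$. At $\delta=0$ the coordinates of $f_x$ are $w_x(-x)^j$, $0\leq j<\ell$, so its rank is exactly $\ell$. Its kernel is then spanned by the vector $v_x=1/(w_x\Pi_Z'(x))$ for odd $\ell$, and by $v_x$ and $xv_x$ for even $\ell$. The first variation of the determinant or Pfaffian is a nonzero multiple of the perturbation evaluated on this kernel. Moreover, $\sum_xx^jv_xw_x/(x-k)=-k^j/\Pi_Z(k)$ for $j=0,1$. Thus the coefficient of $\delta^2$ in \eqref{Scalar:BC} is a nonzero multiple of
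\begin{align*}
 \sum_{i,j}\frac{E_{ij}\rho_i\rho_j}{\Pi_Z(k_i)\Pi_Z(k_j)}\quad(\ell\hbox{ odd}),\qquad
 \sum_{i,j}\frac{(k_i-k_j)E_{ij}\rho_i\rho_j}{\Pi_Z(k_i)\Pi_Z(k_j)}\quad(\ell\hbox{ even}).
\end{align*}
Each is a quadratic form in $\brho$ with symmetric coefficients, so it vanishes identically only if $\bE=0$.
\end{proof}

\paragraph{Discrete Sawada--Kotera equation (BKP, $\cN=3$).}
Here $d=2$, and \eqref{Scalar:BC} is
\begin{align*}
 G(p,-p)G(q,-q)-G(p,q)G(-p,-q)+G(p,-q)G(-p,q)=0.
\end{align*}
The entries are
\begin{align*}
 G(p,-p)&=2pP'(p)\tau^2-2P(p)\tau_{1,0}\tau_{-1,0},\\
 G(p,\pm q)&=(p\mp q)(L_\mp\tau\tau_{1,\pm1}-L_\pm\tau_{1,0}\tau_{0,\pm1}),\\
 G(-p,\mp q)&=-(p\mp q)(L_\mp\tau\tau_{-1,\mp1}-L_\pm\tau_{-1,0}\tau_{0,\mp1}),
\end{align*}
and similarly for $G(q,-q)$. The only monomial not divisible by $\tau$ is $\tau_{1,0}\tau_{-1,0}\tau_{0,1}\tau_{0,-1}$. Its coefficient is $4P(p)P(q)+(P(p)-P(q))^2-(P(p)+P(q))^2=0$. Dividing by $\tau$ gives \eqref{dSK}.

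\paragraph{Discrete Kaup--Kupershmidt equation (CKP, $\cN=3$).}
Again $d=2$. In the notation of Section \ref{S:SK} the equation is
\begin{align}\label{dKK}
 \det\begin{pmatrix}
 (p^2+\alpha)\tau_{1,0}&(3p^2+\alpha)\tau&L_-\theta(p,q)&L_+\theta(p,-q)\\
 (3p^2+\alpha)\tau&(p^2+\alpha)\tau_{-1,0}&L_+\theta(-p,q)&L_-\theta(-p,-q)\\
 L_-\theta(p,q)&L_+\theta(-p,q)&(q^2+\alpha)\tau_{0,1}&(3q^2+\alpha)\tau\\
 L_+\theta(p,-q)&L_-\theta(-p,-q)&(3q^2+\alpha)\tau&(q^2+\alpha)\tau_{0,-1}
 \end{pmatrix}=0.
\end{align}
By \eqref{theta} this is a nine-point equation for $\tau$ alone, with one square root for each elementary square. The product over the sign choices gives a polynomial equation.

\paragraph{The cases $\cN=4$.}
For BKP we have $d=2$, so \eqref{Scalar:BC} is one more nine-point equation. For CKP, which is the HS reduction, it is a $6\times6$ Pfaffian in three directions.

\subsection{Comparison with the coupled systems}

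So far we have considered solitons. We now show that on a finite rectangle $\cR=\{0,\dots,n_0\}\times\{0,\dots,m_0\}$ they account for the general solution. Let $\cL\subseteq\cR$ be the set of points with $\min(n,m)\leq\cN-2$.

\begin{proposition}\label{P:Equiv}
Let $\cN\geq3$, and let $\cN$ be odd in the BKP and CKP cases.
\begin{enumerate}
 \item[(i)] Every solution of \eqref{Coupled} on $\cR$ which is sufficiently close to $1$ has the form $\sigma_i=g(m)\rT_{a_1}\cdots\rT_{a_i}\tau$ for some function $g$ and some reduced soliton $\tau$.
 \item[(ii)] Any values on $\cL$ which are sufficiently close to $1$ are attained by a reduced soliton.
 \item[(iii)] Every solution of \eqref{dSK}, \eqref{dKK} or \eqref{dGD4} on $\cR$ which is sufficiently close to $1$ is the restriction of a reduced soliton of the corresponding type.
\end{enumerate}
For AKP and BKP the same conclusions hold for all initial data outside a proper algebraic subset.
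\end{proposition}

\begin{proof}
Let $\Gamma$ be the curve $L(-k,k')=0$, and put
\begin{align*}
 \chi_x=\frac{x+k}{x-k'}\quad\hbox{(AKP)},\qquad \chi_x=\frac{(x+k)(x+k')}{(x-k)(x-k')}\quad\hbox{(BKP, CKP)},\qquad \zeta_i=\chi_{a_1}\cdots\chi_{a_i}.
\end{align*}
Neither $k$ nor $k'$ is constant on a component of $\Gamma$. Only finitely many points of $\Gamma$ have $k'=-k$, and for odd $P$ only finitely many have $k'=k$. Choose finitely many points of $\Gamma$ in general position, and give $\bA$ one free entry for each point, together with the transposed entry for BKP and CKP. After rescaling these entries to amplitudes $t_s$, we have a polynomial family of reduced solitons with
\begin{align*}
 \rT_{a_1}\cdots\rT_{a_i}\tau=1+\sum_st_s\,(\zeta_i\chi_p^n\chi_q^m)(k_s,k'_s)+O(t^2).
\end{align*}
We use the points $Q_j=(-b_j,q)$ and $Q'_j=(-a_j,p)$ of $\Gamma$, $j=1,\dots,\cN-1$. By our assumption on the lattice parameters, $\chi_q$ has a pole at $Q_j$, while $\chi_p$ and the $\zeta_i$ are finite there. At $Q_j'$ the same holds with $\chi_p$ and $\chi_q$ interchanged.

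(i) Take as initial data the $\sigma_i(0,m)$ with $i\leq\cN-1$, and the $\sigma_i(n,0)$ with $n\geq1$ and $i\leq\cN-2$. On each elementary square, $\rT_p\rT_q\sigma_{\cN-1}=\rT_q\sigma_0$, and the equations with $i=\cN-1,\dots,1$ successively determine $\rT_p\rT_q\sigma_{i-1}$. Indeed, at the vacuum the derivatives of \eqref{dAKP}, \eqref{dBKP} and \eqref{dCKP} with respect to $\tau_{pq}$ are
\begin{align*}
 p-q,\quad \Delta\doteq(r+p)(r+q)(p-q),\quad 32pqr(p^2-q^2)(p^2-r^2)(r^2-q^2)\Delta,
\end{align*}
and these are nonzero for $r=a_i$. A solution near $1$ is thus fixed by its initial data. By the submersion theorem, it suffices to show that the map from $(t,g)$ to the initial data has surjective differential at $t=0$, $g=1$, for a suitable choice of points.

Such a choice exists if the tangent vectors coming from all points of $\Gamma$ and from $g$ span the data space. If they do not, there is a nontrivial relation on $\Gamma$,
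\begin{align*}
 \sum_{m=0}^{m_0}\chi_q^m\sum_{i=0}^{\cN-1}c_{mi}\zeta_i+\sum_{n=1}^{n_0}\chi_p^n\sum_{i=0}^{\cN-2}c'_{ni}\zeta_i=0,\quad\hbox{with}\quad\sum_ic_{mi}=0\ \hbox{ for all }m.
\end{align*}
Suppose some $c_{mi}$ with $m\geq1$ is nonzero, and take $m$ maximal. Dividing by $\chi_q^m$ and approaching $Q_j$ shows that $\sum_ic_{mi}\zeta_i(k,q)$ vanishes at $k=-b_1,\dots,-b_{\cN-1}$. It also vanishes at $k=-q$, where every $\zeta_i$ equals $1$. But $\zeta_i(k,q)$ is a nonzero multiple of $\prod_{l\leq i}(a_l+k)$ or of $\prod_{l\leq i}\frac{a_l+k}{a_l-k}$. These $\cN$ functions of $k$ are linearly independent, and a nontrivial combination of them has at most $\cN-1$ zeros. Hence $c_{mi}=0$ for $m\geq1$.

Next take $n$ maximal with some $c'_{ni}\neq0$. Approaching $Q'_j$ gives $\sum_ic'_{ni}\zeta_i(Q'_j)=0$ for every $j$. Since $\zeta_i(Q'_j)\neq0$ exactly when $i<j$, this system is triangular and nonsingular. Hence all $c'_{ni}$ vanish. Only $\sum_ic_{0i}\zeta_i=0$ remains, and the argument at the points $Q_j$ gives $c_{0i}=0$. This contradiction proves (i).

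(ii) In the same way, we must exclude a nontrivial relation $\sum_{(n,m)\in\cL}c_{nm}\chi_p^n\chi_q^m=0$ on $\Gamma$. Suppose the highest power of $\chi_q$ exceeds $\cN-2$. Its coefficient is then a polynomial in $\chi_p$ of degree at most $\cN-2$, which vanishes at the $\cN-1$ distinct values $\chi_p(Q_j)$. This is impossible. So the coefficient of the highest power of $\chi_p$ is a polynomial in $\chi_q$ of degree at most $\cN-2$. It vanishes at the $\cN-1$ distinct values $\chi_q(Q'_j)$, which is again impossible.

(iii) Each of the three equations lives on an $\cN\times\cN$ square of points. By (ii) it suffices to check that its derivative with respect to the upper right value is nonzero at the vacuum, for then a solution near $1$ is fixed by its values on $\cL$. For \eqref{dSK} this derivative is $-2pq(p-q)^2L_-$. In \eqref{dGD4} the value $\tau_{2,1}$ occurs only in $h_{1,0}$. In \eqref{dKK} the value $\tau_{1,1}$ occurs only in $\theta(p,q)$, with derivative $-(p-q)^2/(8pq)$. The relevant cofactor is nonzero, because the adjugate of the vacuum matrix is a nonzero multiple of $(v_xv_y)$, with $v_x$ as in the proof of Proposition \ref{P:BC}.

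Finally, a polynomial map whose differential is somewhere surjective has an image containing a nonempty Zariski open set. For AKP and BKP the evolutions above are rational, so generic initial data determine the solution. This gives the last statement.
\end{proof}

Reduced solitons solve both the coupled and the scalar equations. Hence, in the range of the proposition, a function on $\cR$ is the component $\sigma_0$ of a solution of the SK, KK or fourth-order GD system \eqref{Coupled} if and only if, up to a factor $g(m)$, it solves \eqref{dSK}, \eqref{dKK} or \eqref{dGD4}, respectively. Likewise, for every $\cN\geq3$, a generic solution of the AKP system satisfies \eqref{dGD} after a gauge transformation.

Part (ii) shows that the reduced solitons obey no nontrivial algebraic equation supported on $\cN-1$ consecutive rows or columns. The three stencils in (iii) thus have minimal width. It was suggested in \cite{KNMQ24} that \eqref{dGD4} might follow from a pair of twelve-point equations. Part (ii) rules this out for the $3\times4$ and $4\times3$ stencils.

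\subsection{Nonlinear forms}

The vectors $f_x$ themselves obey closed equations. Write $\rT_i=\rT_{p_i}$ and $\ld_i=P(p_i)$. For BKP, consider a field $\bu\in V$ on the vertices, put $\be_i=\rT_i\bu-\bu$, and impose for $i\neq j$
\begin{align}\label{NL:B}
 \rT_i\rT_j\bu-\bu=\frac{\be_i-\be_j}{g_{ij}},\quad g_{ij}=\frac{\langle\be_i,\be_j\rangle+\ld_i+\ve\ld_j}{\ld_i-\ve\ld_j},\quad \langle\be_i,\be_i\rangle=-(1+\ve)\ld_i.
\end{align}
For CKP, consider fields $\bv_i\in V$ on the edges, defined up to sign, and impose for $i\neq j$
\begin{align}\label{NL:C}
 \rT_j\bv_i=\pm\frac{\bv_i-\beta_{ij}\bv_j}{(1-\beta_{ij}^2)^{1/2}},\quad \beta_{ij}=\frac{\langle\bv_i,\bv_j\rangle}{\ld_i-\ve\ld_j},\quad \langle\bv_i,\bv_i\rangle=(1-\ve)\ld_i.
\end{align}
Each pair of directions carries a closed 2D system. When the form is skew, the last condition in each system is empty. For $\cN=3$, \eqref{NL:B} becomes \eqref{dSK:NL} in a symplectic basis of $V$.

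For a symmetric form these systems are of known kinds. System \eqref{NL:B} is a special Moutard net in a quadric \cite{Sch01,BS07}, and \eqref{NL:C} is a Yang--Baxter map of the type describing polarisations of matrix solitons \cite{GV04}. The point here is their identification with the reductions \eqref{Curve}, including the skew cases, to which SK and HS belong.

\begin{proposition}\label{P:NL}
Let $\pi(z)=\prod_\gamma\big(\frac{z-p_\gamma}{z+p_\gamma}\big)^{n_\gamma}$. For every $\cN$, the reduced BKP and CKP solitons give solutions of \eqref{NL:B} and \eqref{NL:C}, respectively, through
\begin{align*}
 \bu=\pi(z)\frac{\tau_z}{\tau}-1,\qquad \bv_i=\frac{\pi(z)C(p_i,z)}{C(p_i,p_i)^{1/2}}.
\end{align*}
For generic initial data, not necessarily coming from solitons, both systems preserve their last condition and are consistent around the cube.
\end{proposition}

\begin{proof}
Since $\pi(z)\pi(-z)=1$, multiplication by $\pi$ preserves the form \eqref{Form}.

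For BKP, \eqref{B} gives $\be_i=-\pi\tau f_{p_i}/\tau_{p_i}$. By \eqref{Gram}, $\langle\be_i,\be_j\rangle=G(p_i,p_j)/(\tau_{p_i}\tau_{p_j})$. This yields the last condition in \eqref{NL:B}, and also
\begin{align*}
 g_{12}=\frac{p-q}{p+q}\,\frac{\tau\tau_{pq}}{\tau_p\tau_q}.
\end{align*}
The first equation in \eqref{NL:B} is now \eqref{dBKP} with $r=z$, multiplied by $\pi/((z+p)(z+q))$. For CKP, \eqref{Res:C} gives $\beta_{12}=C(p,q)/(C(p,p)C(q,q))^{1/2}$ and the last condition in \eqref{NL:C}. The first equation follows from \eqref{CShift} at $(x,y)=(p,z)$ and $(p,p)$.

We turn to consistency. In \eqref{NL:B} we have $g_{ji}=-g_{ij}$. Setting $g_{ii}=0$, the last two relations combine into
\begin{align}\label{Pair}
 \langle\be_i,\be_j\rangle=\ld_i(g_{ij}-1)-\ve\ld_j(g_{ij}+1).
\end{align}
For $i=1,2$ the first equation gives $\rT_3\be_i=(\be_i-(1+g_{i3})\be_3)/g_{i3}$. When $\langle\rT_3\be_i,\rT_3\be_j\rangle$ is expanded by \eqref{Pair}, the terms in $\ld_3$ cancel. What remains is the right-hand side of \eqref{Pair} with $g_{ij}$ replaced by
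\begin{align*}
 \rT_3g_{ij}=\frac{g_{ij}+g_{j3}+g_{3i}}{g_{i3}g_{j3}}.
\end{align*}
The case $i=j$ shows that the last condition is preserved. The equation on the top face then gives
\begin{align*}
 \rT_1\rT_2\rT_3\bu-\bu=\be_3+\frac{\rT_3\be_1-\rT_3\be_2}{\rT_3g_{12}}=\frac{g_{23}\be_1+g_{31}\be_2+g_{12}\be_3}{g_{12}+g_{23}+g_{31}},
\end{align*}
which is symmetric in the three directions.

In \eqref{NL:C} we have $\beta_{ji}=\beta_{ij}$. Setting $\beta_{ii}=1$, we get $\langle\bv_i,\bv_j\rangle=(\ld_i-\ve\ld_j)\beta_{ij}$ for all $i,j$, and hence
\begin{align*}
 \langle\bv_i-\beta_{i3}\bv_3,\bv_j-\beta_{j3}\bv_3\rangle=(\ld_i-\ve\ld_j)(\beta_{ij}-\beta_{i3}\beta_{j3}).
\end{align*}
Again the case $i=j$ shows that the last condition is preserved. Regard $(\beta_{ij})$ as the Gram matrix of three formal unit vectors. By the last formula, $\rT_3$ acts on both $\bv_i$ and $\beta_{12}$ by projecting orthogonally to the third vector and normalising. Therefore $\rT_2\rT_3\bv_1$ and $\rT_3\rT_2\bv_1$ are both, up to sign, the normalised component of the first vector orthogonal to the other two.
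\end{proof}

\section{Discussions}

The auxiliary functions and the roots $a_i$ in the coupled systems of \cite{FN17} can be dispensed with for every $\cN$. The reduction says that a kernel built from shifted $\tau$-functions has finite rank. Eliminating the vectors which factorise this kernel gives scalar equations, and keeping them gives nonlinear forms. This answers the questions of \cite{FN17} on the scalar form of the discrete SK equation, on its relation to the discrete Tzitzeica equation, and on the nonlinear forms of the BKP and CKP reductions.

Two limitations remain. First, for BKP with $\cN\geq5$ and CKP with $\cN\geq4$, the scalar equation \eqref{Scalar:BC} uses at least three directions. In two directions we have only the vector systems \eqref{NL:B} and \eqref{NL:C} for these cases, and no analogue of \eqref{dGD}. Second, Proposition \ref{P:Equiv} concerns generic solutions on finite rectangles, and for CKP only solutions near the vacuum. It excludes even $\cN$ for BKP and CKP, where one of the $a_i$ equals $-p$ and the corresponding equation of \eqref{Coupled} degenerates.

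We have not considered a discrete Miura transform between the SK and KK equations, which is also asked for in \cite{FN17}. Equations \eqref{dSK} and \eqref{dKK} live on the same stencil and may be a convenient starting point for that problem.

\begin{thebibliography}{99}
\small

\bibitem{Adl11} V.E. Adler, On a discrete analog of the Tzitzeica equation, arXiv:1103.5139.

\bibitem{BS07} A.I. Bobenko and Yu.B. Suris, Isothermic surfaces in sphere geometries as Moutard nets, arXiv:math/0610434.

\bibitem{DJM83} E. Date, M. Jimbo and T. Miwa, Method for generating discrete soliton equations III, J. Phys. Soc. Japan 52 (1983) 388--393.

\bibitem{FN16} W. Fu and F.W. Nijhoff, Direct linearising transform for three-dimensional discrete integrable systems: the lattice AKP, BKP and CKP equations, arXiv:1612.04711.

\bibitem{FN17} W. Fu and F.W. Nijhoff, On reductions of the discrete Kadomtsev--Petviashvili-type equations, arXiv:1705.04819.

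\bibitem{GV04} V.M. Goncharenko and A.P. Veselov, Yang--Baxter maps and matrix solitons, in: New Trends in Integrability and Partial Solvability, Kluwer, 2004.

\bibitem{HZ13} J. Hietarinta and D.-J. Zhang, Hirota's method and the search for integrable partial difference equations. 1. Equations on a $3\times3$ stencil, J. Difference Equ. Appl. 19 (2013) 1292--1316.

\bibitem{Hir81} R. Hirota, Discrete analogue of a generalized Toda equation, J. Phys. Soc. Japan 50 (1981) 3785--3791.

\bibitem{JM83} M. Jimbo and T. Miwa, Solitons and infinite dimensional Lie algebras, Publ. RIMS 19 (1983) 943--1001.

\bibitem{KNMQ24} P.H. van der Kamp, F.W. Nijhoff, D.I. McLaren and G.R.W. Quispel, On trilinear and quadrilinear equations associated with the lattice Gel'fand--Dikii hierarchy, arXiv:2407.11175.

\bibitem{Kas96} R.M. Kashaev, On discrete three-dimensional equations associated with the local Yang--Baxter relation, Lett. Math. Phys. 38 (1996) 389--397.

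\bibitem{KS02} B.G. Konopelchenko and W.K. Schief, Reciprocal figures, graphical statics and inversive geometry of the Schwarzian BKP hierarchy, arXiv:nlin/0107001.

\bibitem{Miw82} T. Miwa, On Hirota's difference equations, Proc. Japan Acad. A 58 (1982) 9--12.

\bibitem{NPCQ92} F.W. Nijhoff, V.G. Papageorgiou, H.W. Capel and G.R.W. Quispel, The lattice Gel'fand--Dikii hierarchy, Inverse Problems 8 (1992) 597--621.

\bibitem{NSZ19} F.W. Nijhoff, Y.-Y. Sun and D.-J. Zhang, Elliptic solutions of Boussinesq type lattice equations and the elliptic $N$th root of unity, arXiv:1909.02948.

\bibitem{OHTI93} Y. Ohta, R. Hirota, S. Tsujimoto and T. Imai, Casorati and discrete Gram type determinant representations of solutions to the discrete KP hierarchy, J. Phys. Soc. Japan 62 (1993) 1872--1886.

\bibitem{Sch99} W.K. Schief, Self-dual Einstein spaces and a discrete Tzitzeica equation. A permutability theorem link, in: Symmetries and Integrability of Difference Equations, Cambridge University Press, 1999.

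\bibitem{Sch01} W.K. Schief, Isothermic surfaces in spaces of arbitrary dimension: integrability, discretization, and B\"acklund transformations. A discrete Calapso equation, Stud. Appl. Math. 106 (2001) 85--137.

\bibitem{Sch03} W.K. Schief, Lattice geometry of the discrete Darboux, KP, BKP and CKP equations. Menelaus' and Carnot's theorems, J. Nonlinear Math. Phys. 10, Suppl. 2 (2003) 194--208.

\bibitem{SF26} C. Shi and B.-F. Feng, Elliptic analogues of KP and BKP hierarchies and their tau functions, arXiv:2611.26354.

\bibitem{TZZ22} G.Y. Tela, S.-L. Zhao and D.-J. Zhang, On the fourth-order lattice Gel'fand--Dikii equations, arXiv:2206.14403.

\bibitem{ZZN12} D.-J. Zhang, S.-L. Zhao and F.W. Nijhoff, Direct linearization of extended lattice BSQ systems, Stud. Appl. Math. 129 (2012) 220--248.

\end{thebibliography}

\end{document}
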